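\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\epow}[1]{\mathcal{P}(#1)}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\chain}{\mathsf{chain}}

\begin{document}

\title{Proper Initial Segments and the Failure of\\
  Fixed-Point Theorems in the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Bauer's theorem that the effective topos
  contains a chain-complete distributive lattice on which some
  monotone, progressive map has no fixed point. Our lattice consists
  of the proper initial segments of $\nabla\omega$, and its suprema
  are unions. The proof needs no uncountable ordinals, no discrete
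  objects and no choice.
\end{abstract}

\section{Introduction}

Classically, an endomap of a chain-complete poset has a fixed point if
it is monotone (Tarski) or progressive (Bourbaki--Witt).
Bauer~\cite{bauer} showed that in the effective topos $\Eff$ even the
two hypotheses together do not suffice, and that the poset may be
taken to be a distributive lattice. His example is $\nabla\omega_1$,
and he proves it chain-complete by comparing internal chains with
external countable sets.

We prove the same theorem with a different example, which requires no
counting. The proper initial segments of $\omega=\{0,1,2,\dots\}$ form
a distributive lattice, and by induction the successor map on this
lattice has no fixed point. In the category of sets the lattice is not
chain-complete, because a chain of proper segments can cover~$\omega$.
For the copy $\nabla\omega$ of $\omega$ in $\Eff$, induction along $<$
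still holds, but no chain of proper subsets is a cover.

Section~\ref{sec:subsets} gives three explicit realizers, and
Section~\ref{sec:lattice} deduces the theorem by elementary reasoning
about subsets. We assume only Kleene's recursion theorem and the
standard interpretation of logic in $\Eff$~\cite{hyland,oosten}, which
is recalled in Appendix~\ref{sec:eff}.

\section{Subsets of $\nabla\omega$ in the effective topos}
\label{sec:subsets}

Let $W=\nabla\omega$, with the relation $<$ inherited from $\omega$.
The variables $x,y$ range over $W$, the variables $A,B$ over the
powerobject $\epow{W}$, and $C$ over $\epow{\epow{W}}$. Externally,
their values are elements $x,y\in\omega$, maps $A,B:\omega\to P(\NN)$,
and maps $C:P(\NN)^\omega\to P(\NN)$. Write $e\cdot n$ for the result
of running program $e$ on input $n$, and $\pair{m,n}$ for a computable
pairing. The realizers of formulas are as follows.
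\begin{itemize}
\item Every number realizes $x<y$ if this is true, and none does
  otherwise. The realizers of $x\in A$ and of $A\in C$ are the
  elements of $A(x)$ and of $C(A)$, respectively.
\item A realizer of $\phi\land\psi$ is a pair of realizers of $\phi$
  and $\psi$. A realizer of $\phi_0\lor\phi_1$ is a pair $\pair{i,n}$
  where $i\in\{0,1\}$ and $n$ realizes $\phi_i$.
\item A number $e$ realizes $\phi\Rightarrow\psi$ when $e\cdot n$ is
  defined and realizes $\psi$ for every realizer $n$ of $\phi$.
\item For $v$ ranging over $W$ or $\epow{W}$, a number realizes
  $\forall v.\,\phi$ when it realizes $\phi$ for all values of $v$,
  and $\exists v.\,\phi$ when it does so for some value.
\end{itemize}
A formula is valid in $\Eff$ if one number realizes it for all values
of its free variables. As usual, $A\subseteq B$ abbreviates
$\forall x.\,(x\in A\Rightarrow x\in B)$, and $\chain(C)$ abbreviates
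\[
  \forall A,B.\,(A\in C\land B\in C\Rightarrow
  A\subseteq B\lor B\subseteq A).
\]

\begin{lemma}\label{lem:binary}
  If two subsets cover $W$, then one of them is $W$. That is, $\Eff$
  validates
  \[
    \bigl(\forall x.\,(x\in A\lor x\in B)\bigr)\Rightarrow
    (\forall x.\,x\in A)\lor(\forall x.\,x\in B).
  \]
\end{lemma}

\begin{proof}
  The premise and the conclusion have the same realizers.
\end{proof}

\begin{lemma}\label{lem:chain}
  If a chain of subsets covers $W$, then one of its members is $W$.
  That is, $\Eff$ validates
  \[
    \chain(C)\land\bigl(\forall x.\,\exists A.\,(A\in C\land x\in A)\bigr)
    \Rightarrow \exists B.\,(B\in C\land\forall x.\,x\in B).
  \]
\end{lemma}

\begin{proof}
  Let $e$ and $\pair{c,m}$ realize the two premises. Thus for every
  $x\in\omega$ there is an $A$ with $c\in C(A)$ and $m\in A(x)$. In
  particular we may fix some $B$ with $c\in C(B)$, and
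  $e\cdot\pair{c,c}$ is defined and has the form $\pair{i,g}$.

  Given $x$, take $A$ as above. Instantiating $\chain(C)$ at $(A,B)$
  and at $(B,A)$, we see that $\pair{i,g}$ realizes both
  \[
    A\subseteq B\lor B\subseteq A
    \qquad\text{and}\qquad
    B\subseteq A\lor A\subseteq B.
  \]
  Whether $i$ is $0$ or $1$, it follows that $g$ realizes
  $A\subseteq B$, so $g\cdot m\in B(x)$. As $x$ was arbitrary,
  $\pair{c,g\cdot m}$ realizes the conclusion. This number was
  computed from $e$, $c$ and $m$ alone.
\end{proof}

Define the \emph{successor} $S:\epow{W}\to\epow{W}$ in the internal
language by
\[
  S(A)=\{x\in W\mid\forall y.\,(y<x\Rightarrow y\in A)\}.
\]

\begin{lemma}\label{lem:induction}
  If $S(A)\subseteq A$, then $A=W$. That is, $\Eff$ validates
  \[
    \Bigl(\forall x.\,\bigl((\forall y.\,(y<x\Rightarrow y\in A))
    \Rightarrow x\in A\bigr)\Bigr)\Rightarrow\forall x.\,x\in A.
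  \]
\end{lemma}

\begin{proof}
  Let $e$ realize the premise. By the recursion theorem we can compute
  from $e$ a program $d$ which ignores its input and runs $e\cdot d$.
  We show by induction on $x\in\omega$ that $e\cdot d$ is defined and
  belongs to $A(x)$. If this holds for all $y<x$, then $d$ realizes
  $\forall y.\,(y<x\Rightarrow y\in A)$, vacuously so when $x=0$. The
  assumption on $e$ then gives the claim for $x$. Hence $e\cdot d$
  realizes the conclusion.
\end{proof}

\section{The lattice of proper initial segments}
\label{sec:lattice}

From here on we reason inside $\Eff$. Besides the three lemmas we use
only the statement $\forall y.\,\exists x.\,y<x$, which every number
realizes.

Call $A\subseteq W$ \emph{proper} if $\lnot(A=W)$, and an
\emph{initial segment} if $y<x$ and $x\in A$ imply $y\in A$. The
latter condition says exactly that $A\subseteq S(A)$. Let $L$ be the
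object of proper initial segments, ordered by inclusion.

\begin{proposition}\label{prop:lattice}
  The poset $L$ is a distributive lattice in which every chain has a
  supremum.
\end{proposition}

\begin{proof}
  Unions and intersections of initial segments are initial segments.
  The intersection of two proper subsets is proper, and so is their
  union by Lemma~\ref{lem:binary}. Hence $L$ is a sublattice of the
  distributive lattice $\epow{W}$. The union of any chain in $L$,
  inhabited or not, is proper by Lemma~\ref{lem:chain}. It therefore
  lies in $L$ and is the supremum of the chain.
\end{proof}

\begin{corollary}[Bauer]\label{cor:main}
  The effective topos contains a chain-complete distributive lattice
  on which some monotone, progressive endomap has no fixed point.
\end{corollary}

\begin{proof}
  We restrict $S$ to $L$. By its definition $S$ is monotone. For
  $A\in L$ we have $A\subseteq S(A)$, which is progressivity. Hence
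  $S(A)\subseteq S(S(A))$, so $S(A)$ is an initial segment. It is also
  proper: every $y$ lies below some $x$, so $S(A)=W$ would give $A=W$.
  Thus $S$ maps $L$ to $L$. Finally, $S(A)=A$ implies $A=W$ by
  Lemma~\ref{lem:induction}, so $S$ has no fixed point in $L$.
\end{proof}

\section{Discussion}

As in~\cite{bauer}, Corollary~\ref{cor:main} rules out topos-valid
proofs of the Bourbaki--Witt theorem and of Tarski's theorem for
chain-complete lattices. There is no conflict with Pataraia's
constructive theorem for directed-complete posets~\cite{pataraia}. The
segments $\{y\mid y<x\}$, for $x\in W$, form a directed subset of $L$
which covers $W$, so $L$ is not directed-complete.

The closest earlier proof is Bauer's own. It shows that chains are
discrete, computes the object of discrete subobjects of
$\nabla\omega_1$, and uses the adjunction $\Gamma\dashv\nabla$ to turn
their $\lnot\lnot$-closures into countable sets of ordinals. It then
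takes suprema using the regularity of $\omega_1$, which rests on
countable choice, and transfers them back through $\nabla$ and the
$\lnot\lnot$-closure. In our example the supremum is the union, and
all of these steps are replaced by Lemma~\ref{lem:chain}. The only
added ingredient is the use of the recursion theorem in
Lemma~\ref{lem:induction}.

Bauer and Lumsdaine~\cite[\S4.1]{bl} extend Bauer's argument, using
choice, to other realizability toposes by replacing $\omega_1$ with
the successor of the cardinality of the algebra of realizers. Our
three realizers need only pairing, two distinct tags and a fixed-point
combinator. The same definition of $L$ therefore works over every
nontrivial partial combinatory algebra, whatever its size. An earlier
model of Rosolini~\cite{rosolini} also refutes the Bourbaki--Witt
theorem, but with a map that is not monotone; see~\cite[\S5]{bauer}.

The lemmas have antecedents. Lemma~\ref{lem:binary} is a familiar form
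of uniformity, which Bauer uses for $\nabla 2$. The exchange of $A$
and $B$ in Lemma~\ref{lem:chain} is adapted from his proof that chains
are discrete. Lemma~\ref{lem:induction} and its method of proof are
known: compare Swan's Markov induction~\cite[Theorem~5.9]{swan},
Krivine's analogue for classical
realizability~\cite[Theorem~8]{krivine}, and the general study of
well-foundedness in~\cite{hos}. What is offered here is the lattice
$L$ and the resulting proof, which we have not seen in the literature.

\begin{thebibliography}{9}

\bibitem{bauer} A.~Bauer. On the failure of fixed-point theorems for
  chain-complete lattices in the effective topos. \emph{Theoret.\
  Comput.\ Sci.} 430 (2012), 43--50. arXiv:0911.0068.

\bibitem{bl} A.~Bauer and P.~LeF.~Lumsdaine. On the Bourbaki--Witt
  principle in toposes. \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}
  155 (2013). arXiv:1201.0340.

\bibitem{hos} M.~Hofmann, J.~van Oosten and T.~Streicher.
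  Well-foundedness in realizability. \emph{Arch.\ Math.\ Logic} 45
  (2006), 795--805.

\bibitem{hyland} J.~M.~E.~Hyland. The effective topos. In \emph{The
  L.~E.~J.~Brouwer Centenary Symposium}, North-Holland, 1982,
  165--216.

\bibitem{krivine} J.-L.~Krivine. On the structure of classical
  realizability models of ZF. arXiv:1408.1868.

\bibitem{oosten} J.~van Oosten. \emph{Realizability: An Introduction
  to its Categorical Side}. Elsevier, 2008.

\bibitem{pataraia} D.~Pataraia. A constructive proof of Tarski's
  fixed-point theorem for dcpo's. Talk at the 65th Peripatetic Seminar
  on Sheaves and Logic, 1997.

\bibitem{rosolini} G.~Rosolini. Un modello per la teoria intuizionista
  degli insiemi. In \emph{Atti degli Incontri di Logica Matematica},
  Siena, 1982.

\bibitem{swan} A.~W.~Swan. Oracle modalities. arXiv:2406.05818.

\end{thebibliography}

\appendix

\section{Logic in the effective topos}
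\label{sec:eff}

We explain how the clauses of Section~\ref{sec:subsets} come from the
general definitions in~\cite{hyland,oosten}. An object $X$ of $\Eff$
is a set $|X|$ with a realizably symmetric and transitive predicate
$[u=v]\subseteq\NN$. Put $E(u)=[u=u]$. The connectives are interpreted
as in Section~\ref{sec:subsets}, and the quantifiers $\forall$ and
$\exists$ by
\[
  \bigcap\nolimits_{u\in|X|}\bigl(E(u)\Rightarrow\phi(u)\bigr)
  \qquad\text{and}\qquad
  \bigcup\nolimits_{u\in|X|}\bigl(E(u)\land\phi(u)\bigr).
\]
A formula is valid when one program produces a realizer for it from
realizers of $E$ for its free variables. The powerobject $\epow{X}$
has underlying set $P(\NN)^{|X|}$, and $E(A)$ expresses that
\[
  A(u)\Rightarrow E(u)
  \qquad\text{and}\qquad
  A(u)\land[u=v]\Rightarrow A(v)
\]
hold uniformly in $u$ and $v$. In the presence of $E(u)$ and $E(A)$,
the formula $u\in A$ is interpreted by $A(u)$.

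If a single number belongs to every $E(u)$, then $E(u)$ can be dropped
from the quantifier clauses, since a program can supply that number
itself. This applies to $W=\nabla\omega$, where $[x=y]$ is $\NN$ if
$x=y$ and is empty otherwise. It also applies to $\epow{W}$: for every
$A:\omega\to P(\NN)$, the last two implications displayed are realized
by the identity and the first projection. The variable $C$ occurs only
free in our formulas, so a realizer of $E(C)$ is merely an extra
input, which the program of Lemma~\ref{lem:chain} ignores.

\end{document}
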